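\documentclass[12pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{babel}

\newtheorem{theorem}{Theorem}

\title{Rotating Curzon-Chazy Metric without Ring Singularities
or Closed Timelike Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An exact rotating Curzon-Chazy metric is given in elementary functions, for
every mass $M>0$ and angular momentum $0<|J|<M^2$. It is proved to be
asymptotically flat, analytic everywhere outside the central singularity, and
free of closed timelike curves. Its limits are the static Curzon-Chazy metric
and the extreme Kerr metric. It is also proved to be unique: this family, its
two limits and flat space are the only asymptotically flat, stationary and
axisymmetric vacuum fields that have a bounded lapse and are smooth outside one
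point of Weyl's coordinate space. The slow rotation limit and the first
multipole moments are obtained.
\end{abstract}

\section{Introduction}

The Curzon-Chazy metric \cite{Chazy,Curzon} is the static Weyl solution of the
Einstein field equations (EFE) generated by the Newtonian potential of a point
mass. Its singularity at the origin of the Weyl coordinates is naked and
depends on the direction of approach \cite{Gautreau,Griffiths}. Away from that
point the spacetime is analytic and contains no closed causal curves. It is
natural to ask whether the particle can be set in rotation without losing
these two properties.

Montero-Camacho, Frutos-Alfaro and Guti\'errez-Chaves \cite{Montero} added a
Lense-Thirring term to the metric, and obtained an approximate solution for
slow rotation and weak fields. Exact rotating versions were found by Cosgrove
\cite{Cosgrove}, as a limit of his generalized Tomimatsu-Sato solutions, and by
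Hern\'andez-Pastora, Manko and Mart\'in \cite{Hernandez}. To our knowledge,
neither has been shown to have the two properties above. The metric proposed in
\cite{Turimov} is locally the static one in other coordinates. Most recently,
Katsumata and Harada \cite{Katsumata} found an elementary solution that joins
the Curzon-Chazy metric to the extreme Kerr metric. They showed that for every
$0<J<M^2$ it has a second singularity, a ring around the center. It also has
closed timelike curves: on its equator $g_{tt}$ has a simple pole at the ring
while $g_{t\phi}/g_{tt}$ has a finite nonzero limit, so $g_{\phi\phi}$ changes
sign there.

Rotation can be added to any Weyl field by a two-soliton, or double B\"acklund,
transformation \cite{Belinski,Neugebauer}, and well known superpositions of the
Kerr field with static multipoles are of this type \cite{Manko,Quevedo}. Our
metric belongs locally to this general class. What is new is a choice of the
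seed and of the constants for which no additional singularity appears, together
with the global results about it. For uniqueness we compare two harmonic maps,
following Mazur \cite{Mazur} and Weinstein \cite{Weinstein}. In that method the
behavior of the maps at the singular set is normally prescribed, and point
singularities have been studied under bounds modeled on the extreme Kerr metric
\cite{Han}. Here we assume only that the lapse is bounded.

This paper presents the exact metric (\ref{metric}) and proves two results.
Theorem \ref{regular} shows that the metric has no singularity outside the
center and no closed causal curve, in the whole range $0<|J|<M^2$. Theorem
\ref{unique} shows that it is the only rotating metric with a single singular
point and a bounded lapse, apart from extreme Kerr. In particular, no such field
has $|J|>M^2$. The EFE are verified in the Appendix.

\section{The Curzon-Chazy Metric}

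In canonical cylindrical coordinates and geometrical units, the static metric
of mass $m$ is
\begin{equation}
\label{curzon}
ds^2=e^{-\eta}dt^2-e^{\eta+2\gamma_0}(d\rho^2+dz^2)-e^{\eta}\rho^2d\phi^2 ,
\end{equation}
where
\begin{equation}
\label{eta}
\eta=\frac{2m}{R},\qquad \gamma_0=-\frac{m^2\rho^2}{2R^4},\qquad
R^2=\rho^2+z^2 .
\end{equation}
We regard $(\rho,\phi,z)$ as cylindrical coordinates of a Euclidean space
$\mathbb R^3$, with polar angle $\theta$, gradient $\nabla$ and Laplacian
$\Delta$. The metric is defined on
$$
{\cal M}=\mathbb R\times(\mathbb R^3\setminus\{0\}).
$$

We shall use oblate spheroidal coordinates $x\ge0$, $-1\le y\le1$, with focal
radius $\kappa>0$:
\begin{equation}
\label{mapping}
\rho=\kappa jn,\qquad z=\kappa xy,\qquad j=\sqrt{1+x^2},\qquad n=\sqrt{1-y^2}.
\end{equation}
In these coordinates
\begin{equation}
\label{ell}
R=\kappa\ell,\qquad \ell^2=x^2+n^2=j^2-y^2,\qquad
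\eta=\frac{\beta}{\ell},\qquad \beta=\frac{2m}{\kappa}.
\end{equation}
The constant $\beta$ will measure the rotation, and we take
\begin{equation}
\label{range}
0<\beta<\frac{\pi}{2}.
\end{equation}

\section{The Lewis Metric and the Field Equations}

We write stationary axisymmetric fields in the Lewis form \cite{Lewis}
\begin{equation}
\label{lewis}
ds^2=Vdt^2-2Wdt\,d\phi-e^{\mu}(d\rho^2+dz^2)-\Sigma\,d\phi^2,
\qquad V\Sigma+W^2=\rho^2,
\end{equation}
with coefficients that depend on $\rho$ and $z$. Note that
$g^{tt}=\Sigma/\rho^2$. Where $V\ne0$, the Papapetrou potentials are defined by
$V=f$, $W=\omega f$ and $e^\mu=e^{2\gamma}/f$.

Let $\partial$ be any nonzero multiple of $\partial_\rho+i\partial_z$. In terms
of the Ernst potential $E=f+i\chi$, the vacuum EFE are \cite{Ernst,Stephani}
\begin{gather}
\partial\omega=\frac{i\rho}{f^2}\,\partial\chi ,\qquad
\partial\rho\;\partial\gamma=\frac{\rho}{4f^2}\,\partial E\;\partial\bar E ,
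\label{first}\\
{\cal E}\equiv f\Delta E-\nabla E\cdot\nabla E=0 . \label{ernst}
\end{gather}
The integrability condition for $\omega$ in (\ref{first}) is
${\rm Im}\,{\cal E}=0$, and the one for $\gamma$ is
${\rm Re}(\bar E_z{\cal E})=0$. Together they give $f_z\,{\rm Re}\,{\cal E}=0$.
Hence, where $f_z\neq0$, equation (\ref{ernst}) follows from the existence of
real functions $\omega$ and $\gamma$ that satisfy (\ref{first}).

\section{Rotating the Curzon-Chazy Metric}

Let us abbreviate
\begin{equation}
c=\cos\eta x,\qquad s=\sin\eta x,\qquad C=\cosh\eta y,\qquad S=\sinh\eta y ,
\end{equation}
and choose the Ernst potential
\begin{equation}
\label{potential}
E=e^{\eta}\,\frac{G-H}{G+H},\qquad G=xc-iyC,\qquad H=s-iS .
\end{equation}
This is a two-soliton potential with the imaginary poles $\pm i\kappa$. Its seed
$e^\eta$ is the Curzon-Chazy field of \emph{negative} mass $-m$. The
transformation allows arbitrary constants to be added to $\eta x$ and $\eta y$,
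and in general the result is discontinuous across the disc $x=0$, like the Kerr
potential with $|J|>M^2$. We have set both constants to zero. Then $G$ and $H$
are odd under $(x,y)\to(-x,-y)$, so $E$ takes the same value on both faces of
the disc.

To write the metric, we define
\begin{equation}
\label{defs}
\begin{aligned}
K&=jc-nC, & L&=jc+nC,\\
P_0&=(1+y^2)C+2yS, & Q_0&=(x^2-1)c+2xs,\\
P&=\frac{2c}{\cos\beta}-e^{-\eta}P_0,\qquad &
Q&=\frac{2C}{\cos\beta}+e^{-\eta}Q_0,
\end{aligned}
\end{equation}
and
\begin{equation}
B=|G+H|^2=(xc+s)^2+(yC+S)^2 .
\end{equation}
From $c^2+s^2=C^2-S^2=1$ we get
\begin{equation}
\label{ident}
|G|^2-|H|^2=KL,\qquad cQ_0+CP_0=B,\qquad cQ-CP=e^{-\eta}B .
\end{equation}
The Papapetrou potentials that belong to (\ref{potential}) are
\begin{equation}
\label{papa}
f=\frac{e^{\eta}KL}{B},\qquad
\omega+\frac{\rho}{f}=\kappa\,\frac{jP+nQ}{L},\qquad
e^{2\gamma}=\frac{e^{2\gamma_0}KL}{(x^2+y^2)\cos^2\beta}.
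\end{equation}
The first is ${\rm Re}\,E$, and the Appendix shows that the other two satisfy
(\ref{first}). By (\ref{ident}) we also have $\omega-\rho/f=\kappa(jP-nQ)/K$.
The rotating Curzon-Chazy metric is therefore
\begin{equation}
\label{metric}
\boxed{
\begin{aligned}
ds^2={}&\frac{e^{\eta}}{B}\Big[(1+x^2)(c\,dt-\kappa P\,d\phi)^2
-(1-y^2)(C\,dt-\kappa Q\,d\phi)^2\Big]\\
&-\frac{B\,e^{2\gamma_0-\eta}}{(x^2+y^2)\cos^2\beta}\,(d\rho^2+dz^2),
\end{aligned}}
\end{equation}
with $\eta$ and $\gamma_0$ given by (\ref{eta}) and $m=\kappa\beta/2$. The
opposite sense of rotation is obtained by $\phi\to-\phi$.

\section{Regularity of the Metric}

In this section we put $\kappa=1$, and restore it in the physical quantities.
The coefficients $W$ and $\Sigma$ of (\ref{metric}) are
\begin{equation}
\label{WSigma}
W=\frac{e^\eta}{B}(j^2cP-n^2CQ),\qquad
\Sigma=\frac{e^\eta}{B}(n^2Q^2-j^2P^2).
\end{equation}
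Since $x\le\ell$, we have $0\le\eta x\le\beta$. Together with (\ref{range}) this
gives
\begin{equation}
\label{bounds}
s\ge0,\qquad
0\le c-\cos\beta\le\beta\Big(1-\frac{x}{\ell}\Big)\le\frac{\beta n^2}{\ell^2},
\qquad B\ge(x^2+y^2)\cos^2\beta .
\end{equation}
At fixed $x$ and $y$, the derivative of $e^{-\eta}P_0$ with respect to $\eta$ is
$-n^2e^{-\eta}(C+yS)$. Hence
\begin{equation}
\label{Pint}
P=\frac{2(c-\cos\beta)}{\cos\beta}
+n^2\Big[1+\int_0^\eta e^{-\tau}(\cosh\tau y+y\sinh\tau y)\,d\tau\Big],
\end{equation}
where the integrand lies between $0$ and $1$. In particular $P\ge n^2$, and then
$Q>0$ by (\ref{ident}).

\subsection{The disc, the ring and the axis}

The numbers $a_1=x^2$ and $a_2=-y^2$ satisfy
$$
a_1+a_2=R^2-1,\qquad a_1a_2=-z^2,\qquad a_1-a_2=x^2+y^2 .
$$
The quantities $j^2$, $n^2$, $c$, $C$, $P_0$ and $Q_0$ are entire functions of
$(a_1,a_2,\eta)$. The exchange $a_1\leftrightarrow a_2$ acts on them as
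$$
j^2\leftrightarrow n^2,\qquad c\leftrightarrow C,\qquad
Q_0\leftrightarrow-P_0,\qquad P\leftrightarrow Q .
$$
Thus $B$ and the square bracket in (\ref{metric}) are both antisymmetric. After
division by $a_1-a_2$ they are symmetric and entire, and so they are entire
functions of $a_1+a_2$, $a_1a_2$ and $\eta$. By (\ref{bounds}),
$B/(a_1-a_2)\ge\cos^2\beta$. It follows that $V$, $W$, $\Sigma$ and $\mu$ are
analytic functions of $(\rho^2,z)$ for all $R>0$. This includes the disc $x=0$,
the focal ring $x=y=0$, and the ergosurface $V=0$.

On the axis we have $n=0$ and $c=\cos\beta$, so $P=0$ and $W=\Sigma=0$. Hence
$W/\rho^2$ and $\Sigma/\rho^2$ are analytic. On the axis, $V\Sigma+W^2=\rho^2$
gives $V\Sigma/\rho^2=1$, and (\ref{papa}) gives $Ve^\mu=e^{2\gamma}=1$.
Therefore $\Sigma/\rho^2=e^\mu>0$ there, and $(\Sigma-\rho^2e^\mu)/\rho^4$ is
analytic. The form $\rho^2d\phi$ is analytic in Cartesian coordinates, so
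(\ref{metric}) is an analytic Lorentzian metric on all of ${\cal M}$. There is
no strut and no NUT string.

\subsection{The far field}

For large $x$ all the functions have expansions in powers of $1/x$ that converge
uniformly in $y$. We have $R=x+O(1/x)$ and $\eta=\beta/x+O(x^{-3})$. Up to
relative errors $O(x^{-2})$, equations (\ref{defs}), (\ref{bounds}) and
(\ref{Pint}) give
\begin{align*}
KL&\simeq x^2\cos^2\beta, &
B&\simeq x^2\cos^2\beta\,\Big(1+\frac{2\tan\beta}{x}\Big),\\
P&\simeq n^2\Big(1+\frac{\beta}{x}\Big), &
Q&\simeq x^2\cos\beta\,\Big(1+\frac{2\tan\beta-\beta}{x}\Big).
\end{align*}
The metric thus approaches the Lense-Thirring form,
\begin{equation}
\label{far}
\begin{gathered}
V=1-\frac{2M}{R}+O(R^{-2}),\qquad
W=-\frac{2J\sin^2\theta}{R}\big(1+O(R^{-1})\big),\\
e^\mu=1+\frac{2M}{R}+O(R^{-2}),\qquad
\frac{\Sigma}{\rho^2}=1+\frac{2M}{R}+O(R^{-2}),
\end{gathered}
\end{equation}
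with mass and angular momentum
\begin{equation}
\label{MJ}
M=\kappa\Big(\tan\beta-\frac{\beta}{2}\Big),\qquad
J=\kappa^2\,\frac{\tan\beta-\beta}{\cos\beta}.
\end{equation}
Since $M>0$, there is an open set where $f>0$ and $f_z\ne0$. The Ricci tensor
vanishes there by Section 3, and by analyticity it vanishes on all of
${\cal M}$.

From (\ref{MJ}),
$$
\frac{J}{M^2}=\frac{\sin\beta-\beta\cos\beta}{(\sin\beta-\frac12\beta\cos\beta)^2},
\qquad
\frac{d}{d\beta}\frac{J}{M^2}=
\frac{\cos\beta}{2(\sin\beta-\frac12\beta\cos\beta)^3}
\int_0^\beta\tau^2\cos\tau\,d\tau .
$$
So $J/M^2$ increases strictly from $0$ to $1$ on the interval (\ref{range}).
Each pair $M>0$, $0<J<M^2$ comes from exactly one pair $(\kappa,\beta)$.

\subsection{The center}

Let $R\to0$. Then $x,n\le\ell\to0$ and $\eta(1-|y|)\le\eta n^2\le\beta\ell$.
Uniformly in the direction of approach,
$$
e^{-\eta}C\to\tfrac12,\qquad e^{-2\eta}B\to1,\qquad
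e^{-\eta}Q\to\frac{1}{\cos\beta},
$$
while $P/n^2=O(\ell^{-2})$ by (\ref{bounds}) and (\ref{Pint}). Equation
(\ref{WSigma}) now yields
\begin{equation}
\label{center}
\frac{\Sigma}{\rho^2e^{2m/R}}\to\frac{1}{\cos^2\beta},\qquad
-\frac{W}{\Sigma}\to\Omega=\frac{\cos\beta}{2\kappa}.
\end{equation}
Thus $\Sigma$ has the Curzon-Chazy behavior, and the center rotates rigidly with
angular velocity $\Omega$.

The center is a true singularity. A radial line in the plane $z=0$ is a
geodesic, because it is fixed by the isometries $z\to-z$ and
$(t,\phi)\to(-t,-\phi)$. Along it $e^\mu=O(e^{2m/R-m^2/R^2})$, so it reaches
$R=0$ in finite length. The Killing vector $\partial_\phi$ is a Jacobi field
along this line, and its norm diverges by (\ref{center}). Hence the curvature is
unbounded in a parallel frame.

\subsection{Causality}

We now show that $\Sigma>0$ for $\rho>0$. Put $F=nQ-jP$, so that
\begin{equation}
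\label{factor}
\Sigma=e^\eta\,(nQ+jP)\,\frac{F}{B},\qquad nQ+jP\ge jn^2>0 .
\end{equation}
Take a point with $\rho>0$ that is not on the focal ring.

If $K\le0$, then (\ref{ident}) gives $cF=ne^{-\eta}B-KP\ge ne^{-\eta}B$, and so
\begin{equation}
\label{case1}
F/B\ge ne^{-\eta}.
\end{equation}

If $K>0$, we keep $x$ and $y$ fixed and replace $\eta$ by a variable
$\tau\in[0,\eta]$ in $c,s,C,S,K,P_0$ and $Q_0$. A prime denotes $d/d\tau$. The
function $K(\tau)=j\cos\tau x-n\cosh\tau y$ decreases, so it is positive on the
whole interval. The function
$$
\Lambda(\tau)=e^{-\tau}(nQ_0+jP_0-\rho K)=2e^{-\tau}\big[j(C+yS)-n(c-xs)\big]
$$
satisfies $\Lambda(0)=2(j-n)$ and $\Lambda'=2\rho e^{-\tau}K>0$. At $\tau=\eta$
we therefore have
\begin{equation}
\label{Fbound}
F=\Lambda+\rho e^{-\eta}K-\frac{2K}{\cos\beta}\ge2(j-n)-\frac{2K}{\cos\beta}.
\end{equation}
On the other hand, $K(0)=j-n$, $K'(0)=0$, and by (\ref{ell})
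$$
K''+\ell^2K=-\rho\,(jC-nc)\le-\rho\,(j-n).
$$
We multiply by $\ell^{-1}\sin\ell(\eta-\tau)\ge0$ and integrate from $0$ to
$\eta$. Since $\ell\eta=\beta$, the result is
$$
K(\eta)\le(j-n)\Big[\cos\beta-\frac{\rho\,(1-\cos\beta)}{\ell^2}\Big].
$$
Inserting this in (\ref{Fbound}) and using $j^2-n^2=x^2+y^2$, we find
\begin{equation}
\label{case2}
\frac{F}{B}\ge\frac{2\rho\,(1-\cos\beta)}{\ell^2\,(j+n)\cos\beta}\;
\frac{x^2+y^2}{B}.
\end{equation}

The right sides of (\ref{case1}) and (\ref{case2}) are continuous and positive
for $\rho>0$, including the focal ring. By (\ref{factor}) and continuity,
$\Sigma>0$ for all $\rho>0$. The function $\Sigma/\rho^2$ is also positive on the
axis, tends to $1$ at infinity, and diverges at the center. Hence
$g^{tt}=\Sigma/\rho^2$ has a positive lower bound. In particular, $t$ is strictly
monotonic along every causal curve. We have proved the following.

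\begin{theorem}
\label{regular}
For every $M>0$ and $0<J<M^2$, exactly one metric (\ref{metric}) with
$\kappa>0$ and $0<\beta<\pi/2$ has mass $M$ and angular momentum $J$. It is an
analytic, asymptotically flat solution of the vacuum EFE on all of ${\cal M}$.
The coordinate $t$ is a global time function with bounded lapse
$\rho/\sqrt\Sigma$, so there are no closed causal curves.
\end{theorem}

\section{Uniqueness of the Metric}

We call a metric of the form (\ref{lewis}) \emph{admissible} if
\begin{enumerate}
\item[(i)] it is a smooth Lorentzian vacuum metric on ${\cal M}$, axis included;
\item[(ii)] $\Sigma/\rho^2=1+O(1/R)$ and $W/\rho^2\to0$ as $R\to\infty$;
\item[(iii)] $\Sigma/\rho^2$ has a positive lower bound, that is, $t$ is a time
function with bounded lapse.
\end{enumerate}
Nothing else is assumed at $R=0$, and reflection symmetry is not required. By
(i) and (iii), the functions $u=\ln(\Sigma/\rho^2)$ and $w=-W/\Sigma$ are smooth
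on $\mathbb R^3\setminus\{0\}$, and $\mu=u$ on the axis.

We use the standard reduction of the EFE with respect to $\partial_\phi$
\cite{Weinstein}. There is a twist potential $Y$ with
\begin{equation}
\label{twist}
dY=\rho^3e^{2u}\,(w_z\,d\rho-w_\rho\,dz).
\end{equation}
Off the axis, $(\Sigma,Y)$ is a harmonic map into the hyperbolic plane with
metric $(d\Sigma^2+dY^2)/\Sigma^2$, and this map determines $d\mu$. One of its
equations is
\begin{equation}
\label{poisson}
\Delta u=-h,\qquad h=\frac{|\nabla Y|^2}{\Sigma^2}=\rho^2e^{2u}|\nabla w|^2 .
\end{equation}
By (\ref{twist}), $Y$ is constant on each half of the axis, and locally differs
from that constant by $O(\rho^4)$. The difference between the two constants is
$8J$, where $J$ is the Komar angular momentum. We normalize $Y=\pm4J$ on the
half axes $\pm z>0$.

\subsection{The strength of the singularity}

The function $u$ is superharmonic and bounded below, so it extends to a
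superharmonic function on $\mathbb R^3$. It tends to zero at infinity. By the
Riesz decomposition theorem \cite{Armitage}, it is the Newtonian potential of a
positive measure:
\begin{equation}
\label{riesz}
u=\frac{2m}{R}+v,\qquad
v({\bf r})=\frac1{4\pi}\int\frac{h({\bf r}')\,d^3r'}{|{\bf r}-{\bf r}'|},
\qquad m\ge0 .
\end{equation}
This defines $m$ for any admissible metric. Let $\langle\cdot\rangle$ denote the
mean over the sphere of radius $R$. Then $R\langle u\rangle$ tends to $2m$ as
$R\to0$, and to $2m+\frac1{4\pi}\int h$ as $R\to\infty$. By (ii),
\begin{equation}
\label{finite}
\int h\,d^3r<\infty .
\end{equation}

We shall need the estimate
\begin{equation}
\label{small}
\int_{|{\bf r}|>R}\frac{|\nabla v|+\sqrt h}{|{\bf r}|^2}\,d^3r=o(1/R)
\qquad(R\to0).
\end{equation}
The term with $\sqrt h$ is $O(R^{-1/2})$, by (\ref{finite}) and the
Cauchy-Schwarz inequality. For the other term, (\ref{riesz}) gives
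$$
R\int_{|{\bf r}|>R}\frac{|\nabla v|}{|{\bf r}|^2}\,d^3r
\le\frac1{4\pi}\int h({\bf r}')\,I({\bf r}'/R)\,d^3r',\qquad
I({\bf q})=\int_{|{\bf r}|>1}\frac{d^3r}{|{\bf r}|^2|{\bf r}-{\bf q}|^2}.
$$
The function $I$ is bounded and is $O(1/|{\bf q}|)$ at infinity. The right side
therefore tends to zero by dominated convergence, and (\ref{small}) follows.

\subsection{Comparison of two solutions}

Take two admissible metrics, labeled $1$ and $2$, with the same $m$ and $J$. The
hyperbolic distance $\delta$ between their maps is given by
\begin{equation}
\label{distance}
\cosh\delta=\cosh(u_1-u_2)+\frac{Z^2}{2\Sigma_1\Sigma_2},\qquad Z=Y_1-Y_2 .
\end{equation}
Since $Z=O(\rho^4)$, the function $\delta$ is continuous on
$\mathbb R^3\setminus\{0\}$. The distance between two harmonic maps into the
hyperbolic plane is subharmonic \cite{Schoen}, and a line is removable for
locally bounded subharmonic functions \cite{Armitage}. So $\delta$ is
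subharmonic on $\mathbb R^3\setminus\{0\}$, and $\langle\delta\rangle$ is a
convex function of $1/R$.

First we consider large $R$. We integrate $\partial_\theta Z$ along a meridian
from the nearest pole, where $Z=0$. The Cauchy-Schwarz inequality, together with
$\int_0^\theta\sin^3\vartheta\,d\vartheta\le\sin^4\theta$ for $\theta\le\pi/2$,
gives
$$
\sup_{|{\bf r}|=R}\frac{Z^2}{\rho^4}\le
\frac1{2\pi}\int_{|{\bf r}|=R}\frac{|\nabla Z|^2}{\rho^4}\,dA .
$$
The functions $u_1,u_2$ are bounded for $R\ge1$, so by (\ref{finite}) the right
side is integrable over $1\le R<\infty$. It thus tends to zero along some
sequence $R_k\to\infty$. By (ii) and (\ref{distance}),
\begin{equation}
\label{outer}
\langle\delta\rangle(R_k)\to0 .
\end{equation}

Next we move toward the center along a ray that is not on the axis. On it,
$$
\ln\Sigma_i=\frac{2m}{R}+2\ln R+v_i+{\rm const}.
$$
The first term multiplies $\Sigma_1$ and $\Sigma_2$ by the same increasing
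factor. By (\ref{distance}), this cannot increase $\delta$. The rest of the
motion of the point $(\Sigma_i,Y_i)$ has hyperbolic speed at most
$2/R+|\nabla v_i|+\sqrt{h_i}$. By the triangle inequality, for almost every $R$,
$$
-\frac{\partial\delta}{\partial R}\le
\frac4R+\sum_{i=1}^2\Big(|\nabla v_i|+\sqrt{h_i}\Big).
$$
We integrate from $R$ to $1$, average over the rays, and apply (\ref{small}):
\begin{equation}
\label{inner}
\langle\delta\rangle(R)=o(1/R)\qquad(R\to0).
\end{equation}

A convex function of $1/R$ that satisfies (\ref{inner}) cannot increase with
$1/R$. Hence $\langle\delta\rangle(R)\le\langle\delta\rangle(R_k)$ for $R<R_k$,
and (\ref{outer}) gives $\delta\equiv0$. So $\Sigma$ and $Y$ are the same for
both metrics. Then $w$ is the same by (\ref{twist}) and (ii), and $V$ is the
same by (\ref{lewis}). Finally $\mu$ is the same, because $d\mu$ is determined
and $\mu=u$ on the axis. An admissible metric is therefore fixed by $m$ and $J$.

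\subsection{The complete list}

Every pair $m\ge0$, $J\in\mathbb R$ is realized by an explicit metric. For $J=0$
it is (\ref{curzon}), which is flat when $m=0$. For $m=0$ and $J\ne0$ it is the
exterior of the extreme Kerr metric with $M=\sqrt{|J|}$. Indeed, with $r=R+M$
that metric has
$$
\frac{\Sigma}{\rho^2}=\frac1{R^2}
\Big(r^2+M^2+\frac{2M^3r\sin^2\theta}{r^2+M^2\cos^2\theta}\Big)\ge1,
$$
so it is admissible and $u$ grows only logarithmically at $R=0$.

The metric (\ref{metric}) is admissible by Theorem \ref{regular} and
(\ref{far}). By (\ref{center}), its constant $m$ in (\ref{riesz}) equals
$\kappa\beta/2$. The ratio
$$
\frac{J}{m^2}=\frac{4(\tan\beta-\beta)}{\beta^2\cos\beta}
$$
takes every positive value on the interval (\ref{range}). With $\phi\to-\phi$,
this covers all $m>0$, $J\ne0$. In terms of the total mass, the result reads as
follows.

\begin{theorem}
\label{unique}
An admissible metric with mass $M$ and angular momentum $J$ exists if and only if
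$M\ge0$ and $|J|\le M^2$, and it is then unique. It is flat if $M=0$. For $M>0$
it is the static Curzon-Chazy metric if $J=0$, the metric (\ref{metric}) up to
$\phi\to-\phi$ if $0<|J|<M^2$, and the extreme Kerr exterior if $|J|=M^2$.
\end{theorem}

The bound on the lapse cannot be omitted. Adding any multipole
$P_k(\cos\theta)/R^{k+1}$, $k\ge1$, to the potential $\eta$ gives a static Weyl
metric that satisfies (i) and (ii) and has $t$ as a time function, but is not on
the list.

\section{Discussion and Applications of the Metric}

The two boundary cases of Theorem \ref{unique} are limits of (\ref{potential})
at fixed $M$, $\rho$ and $z$. As $\beta\to0$ we have $x\to0$, $|y|\to1$ and
$m\to M$. As $\beta\to\pi/2$ we have $\eta\to0$, $xc\to R/M$, $s\to1$ and
$y\to\cos\theta$. The respective limits are the Curzon-Chazy and extreme Kerr
potentials,
$$
E\to e^{-2M/R},\qquad E\to\frac{R-M-iM\cos\theta}{R+M-iM\cos\theta}.
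$$
Between them, (\ref{MJ}) and (\ref{center}) give a relation of Smarr type,
\begin{equation}
M=m+2\Omega J .
\end{equation}

For slow rotation, $\kappa\simeq8M^3/(3J)$ is large. To leading order,
$P=n^2(1+\eta+\eta^2)$, $Q=e^\eta$, $B=e^{2\eta}$ and $n=\rho/\kappa$. To first
order in $J$, and to all orders in $M/R$, the dragging term is then
\begin{equation}
\label{slow}
\begin{aligned}
W&=-\frac{3J\rho^2}{16M^3}\Big[e^{2M/R}
-e^{-2M/R}\Big(1+\frac{4M}{R}+\frac{8M^2}{R^2}\Big)\Big]\\
&=-\frac{2J\sin^2\theta}{R}\Big(1-\frac MR+\frac{4M^2}{5R^2}+\dots\Big).
\end{aligned}
\end{equation}
The term found in \cite{Montero} is $-2J\sin^2\tilde\theta/r$, where
$\rho=\sqrt{r^2-2Mr}\,\sin\tilde\theta$ and $z=(r-M)\cos\tilde\theta$. It
reproduces the first two terms of this series. At the next order, (\ref{slow})
differs from it by $\frac35JM^2\sin^2\theta\,(5\cos^2\theta-1)/R^3$, which is
the field of a current octupole.

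For lensing and astrometry one needs the multipole moments. Let
$\alpha=\kappa/\cos\beta=J/(M-m)$ and $T=\tanh(m/z)$. On the upper axis,
(\ref{potential}) becomes
\begin{equation}
\frac{1-E}{1+E}=\frac{M+m-(z+i\alpha)T}{z-i\alpha-(M+m)T}
=\sum_{k\ge0}\frac{m_k}{z^{k+1}} .
\end{equation}
The coefficients $m_0,\dots,m_3$ are the first four Geroch-Hansen moments
\cite{Fodor}. We find $m_0=M$, $m_1=iJ$, $m_2=M_2$ and $m_3=iJ_3$, where the
mass quadrupole and the current octupole are
\begin{equation}
\begin{aligned}
M_2&=\frac{m^3}{3}+mM(M+m)-\alpha J,\\
J_3&=\alpha\Big(M_2+\frac{m^3}{3}\Big)+m(M+m)J .
\end{aligned}
\end{equation}
The quadrupole tends to the Curzon-Chazy value $-M^3/3$ as $J\to0$, and to the
extreme Kerr value $-M^3$ as $J\to M^2$.

The metric (\ref{metric}) can also be used for geodesics and ray tracing in the
strong field. By Theorem \ref{regular}, such calculations can be carried through
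the ergoregion and arbitrarily close to the center, with no singular ring or
acausal region to be cut out.

\appendix
\section{Appendix}

We verify that (\ref{potential}) and (\ref{papa}) satisfy (\ref{first}). Put
$\kappa=1$, $D=G+H$ and
$$
\partial=j\partial_x+in\partial_y,\qquad p=xn-ijy,\qquad
\epsilon=-\frac{\eta}{\rho-iz}.
$$
Then $\partial\rho=p$ and $\partial z=ip$, so
$\partial=p(\partial_\rho+i\partial_z)$. Also $|p|^2=x^2+y^2=j^2-n^2$ and
$(\rho+iz)p=xj-iyn$. From $\eta=2m/R$ we get $\partial\eta=\epsilon p$, and hence
$$
\partial(\eta x)=\epsilon\,[xp-j(\rho-iz)]=-n\epsilon,\qquad
\partial(\eta y)=\epsilon\,[yp-in(\rho-iz)]=-ij\epsilon .
$$
All the derivatives below follow from the rules
\begin{equation}
\label{rules}
\begin{gathered}
\partial x=j,\quad \partial j=x,\quad \partial y=in,\quad \partial n=-iy,\quad
\partial\eta=\epsilon p,\\
\partial c=n\epsilon s,\quad \partial s=-n\epsilon c,\quad
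\partial C=-ij\epsilon S,\quad \partial S=-ij\epsilon C .
\end{gathered}
\end{equation}
In particular,
\begin{equation}
\label{dGH}
\begin{aligned}
\partial G&=L+\epsilon(xns-jyS),\qquad & \partial H&=-\epsilon(nc+jC),\\
\partial L&=G+\epsilon\rho H, & \partial K&=\bar G+\epsilon\rho\bar H .
\end{aligned}
\end{equation}

\paragraph{The Ernst potential.}
We have
$e^{-\eta}D^2\partial E=(G^2-H^2)\partial\eta+2(H\partial G-G\partial H)$.
Direct expansion gives
\begin{align*}
G^2-H^2&=L^2-2\,[1-isS+(\rho+iz)cC],\\
H\partial G-G\partial H&=HL+\epsilon p\,[1-isS+(\rho+iz)cC].
\end{align*}
This proves the first of the two formulas
\begin{equation}
\label{dE}
\partial E=\frac{e^\eta L\,(2H+L\,\partial\eta)}{D^2},\qquad
\partial\bar E=\frac{e^\eta K\,(2\bar H+K\,\partial\eta)}{\bar D^2}.
\end{equation}
The second follows from the first by changing the signs of $y$, $n$, $S$ and
$\epsilon$. This change preserves (\ref{rules}) and takes $G,H,L$ to
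$\bar G,\bar H,K$.

\paragraph{The equation for $\gamma$.}
By (\ref{dE}),
$$
\frac{\partial E\,\partial\bar E}{f^2}
=(\partial\eta)^2+\frac{4|H|^2+2(KH+L\bar H)\,\partial\eta}{KL}.
$$
The static solution satisfies $4p\,\partial\gamma_0=\rho(\partial\eta)^2$. The
second equation in (\ref{first}) is therefore equivalent to
\begin{equation}
\label{gcheck}
p\,\partial\ln\frac{KL}{|p|^2}
=\rho\,\frac{2|H|^2+(KH+L\bar H)\,\partial\eta}{KL}.
\end{equation}
From (\ref{rules}) and (\ref{dGH}),
$$
\partial(KL)=2(jxc^2+inyC^2)+\epsilon\rho(KH+L\bar H),\qquad
\partial|p|^2=2(xj+iyn).
$$
With $KL=j^2c^2-n^2C^2$, these combine into
$$
|p|^2\partial(KL)-KL\,\partial|p|^2
=2\rho\bar p\,(C^2-c^2)+|p|^2\epsilon\rho(KH+L\bar H).
$$
Since $C^2-c^2=|H|^2$, division by $\bar pKL$ gives (\ref{gcheck}).

\paragraph{The equation for $\omega$.}
The first equation in (\ref{first}) is equivalent to
\begin{equation}
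\label{ocheck}
\partial\Big(\omega+\frac\rho f\Big)=\frac pf-\frac{\rho\,\partial\bar E}{f^2}.
\end{equation}
Put $U=nQ_0-jP_0$ and $N=xP_0+iyQ_0$. By (\ref{papa}),
$$
\omega+\frac\rho f=\frac{2}{\cos\beta}+\frac{e^{-\eta}U}{L}.
$$
The definitions and (\ref{ident}) give the algebraic identities
\begin{equation}
\label{alg}
LN+UG=\bar pD\bar D,\qquad U+\rho L=pD+\bar p\bar D,\qquad
Lp+K\bar p=2\rho G .
\end{equation}
The rules (\ref{rules}) give
\begin{align*}
\partial Q_0&=2j(xc+s)+n\epsilon\,[xQ_0-j^2(xc+s)],\\
\partial P_0&=2in(yC+S)-ij\epsilon\,[yP_0+n^2(yC+S)],
\end{align*}
so that $\partial U-U\partial\eta=2\rho D-N+\epsilon\rho(N-\rho D)$. We multiply
(\ref{ocheck}) by $e^\eta L^2$. By (\ref{dGH}) and the first two identities in
(\ref{alg}), the left side becomes
\begin{align*}
L(\partial U-U\partial\eta)-U\partial L
&=2\rho LD-(LN+UG)+\epsilon\rho\,(LN-UH-\rho LD)\\
&=D(2\rho L-\bar p\bar D)-\rho D^2\partial\eta .
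\end{align*}
By (\ref{dE}), the right side becomes
$$
\frac{D}{K}\,(Lp\bar D-2\rho D\bar H)-\rho D^2\partial\eta .
$$
The two sides agree if $2\rho(KL+D\bar H)=(Lp+K\bar p)\bar D$. By the last
identity in (\ref{alg}), this condition reads
$KL=G\bar D-D\bar H=|G|^2-|H|^2$, which holds by (\ref{ident}).

\end{document}
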